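\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\rb}{\overset{\mathrm{rb}}{\longrightarrow}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the anti-Ramsey bound for non-balanced graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $G\rb H$ when no proper edge-coloring of $G$ avoids a rainbow copy of $H$.
Ara\'ujo, Martins, Mattos, Mendon\c{c}a, Moreira and Mota proved an upper bound
on the threshold for $G(n,p)\rb F\oplus H$, where $F\oplus H$ is formed by gluing
a graph $F$ to a sparser graph $H$ along an edge. Their proof relies on sparse
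regularity and the K{\L}R conjecture. We give a short proof of their theorem whose
only tool, beyond first and second moments, is Janson's inequality. The same
argument shows that the bound can always be lowered by a power of $n$.
\end{abstract}

\maketitle

\section{Introduction}

An edge-colored graph is \emph{rainbow} if its edges have pairwise distinct
colors, and $G\rb H$ means that each proper edge-coloring of $G$ produces a
rainbow copy of $H$. Random graphs entered the study of this anti-Ramsey property
with R\"odl and Tuza~\cite{RT}, who used them to answer a question of Spencer on
rainbow cycles in graphs of large girth.

The basic result on the threshold for $G(n,p)\rb H$ is the upper bound
$n^{-1/m_2(H)}$ of Kohayakawa, Konstadinidis and Mota~\cite{KKM14}. Here
\[
  m_2(H)=\max\left\{\frac{e(J)-1}{v(J)-2}: J\subseteq H,\ v(J)\ge 3\right\},
\]
and $H$ is called \emph{$2$-balanced} if $J=H$ achieves the maximum. The bound is
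tight for cycles and cliques on at least five vertices~\cite{NPSS,BCMP,KMPS}, for
a class of graphs found by Behague, Hancock, Hyde, Letzter and
Morrison~\cite{BHHLM}, and, by a theorem of Kuperwasser~\cite{Ku}, whenever
$m_2(H)\ge 19$.

It is not tight in general. Kohayakawa, Konstadinidis and Mota~\cite{KKM18}
obtained infinitely many exceptions by gluing a triangle to a sparser graph, and
Ara\'ujo, Martins, Mattos, Mendon\c{c}a, Moreira and Mota~\cite{AMMMMM} turned
this construction into a general theorem. Following them, call a graph
\emph{$2$-labeled} if the ends of one of its edges carry the labels $1$ and $2$.
The \emph{amalgamation} $F\oplus H$ of two such graphs is formed from disjoint
copies of $F$ and $H$ by gluing the two labeled edges so that equal labels meet.
Our purpose is to give a short proof of their main result.

\begin{thm}[\cite{AMMMMM}]\label{thm:main}
Suppose that $H$ and $F$ are $2$-labeled graphs, that $1<m_2(H)<m_2(F)$, and that
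$S$ is a $2$-balanced graph with $S\rb F$. Put
\[
  \beta=\beta(H,S)=\frac{1}{e(S)}\left(v(S)-2+\frac{1}{m_2(H)}\right).
\]
Then there is $C>0$ such that $\P[G(n,p)\rb F\oplus H]\to 1$ whenever
$p\ge Cn^{-\beta}$.
\end{thm}

The proof in~\cite{AMMMMM}, which is the only earlier one that we know, splits the
colors into random classes and shows that each class is quasi-random by counting
long cycles. It then extracts a regular pair from edge-disjoint copies of $S$ and
applies the (now proved) K{\L}R conjecture. We need none of these steps, and we
use no container or transference theorem in their place. Our argument also has
room to spare, and shows that $n^{-\beta}$ is never the threshold.

\begin{thm}\label{thm:below}
In the setting of Theorem~\ref{thm:main}, the number $\delta=1/m_2(H)-\beta$ is
positive. If $0<\eta<\delta/(e(S)+1)$ is fixed and $p\ge n^{-\beta-\eta}$, then
$\P[G(n,p)\rb F\oplus H]\to 1$.
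\end{thm}

Section~\ref{sec:overview} describes the argument and the origin of its
ingredients, and Section~\ref{sec:tools} gives the form of Janson's inequality
that we use. The counting is done in Section~\ref{sec:copies}.
Theorems~\ref{thm:main} and~\ref{thm:below} are deduced in
Sections~\ref{sec:main} and~\ref{sec:below}.

\section{Overview of the proof}\label{sec:overview}

Let $T$ be the graph $S$ with a copy of $H$ glued to every edge, in both
directions. We show that, whatever the proper coloring, almost all copies of $T$
in a random $T$-partite graph have no repeated color, except possibly between two
edges of $S$. Any such copy contains a rainbow $F\oplus H$.

It is enough to treat one pair $a,b$ of edges of $T$ at a time. For this pair only
the colors of the edges that can play the role of $a$ or $b$ matter. There are
still too many colorings for a union bound. However, deleting such edges at random
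scales the number of all copies and the number of badly colored copies by the same
factor, in expectation. We may therefore keep only $O(qn^2)$ of them, where
$q=n^{-1/m_2(H)}$. These have $\exp(O(qn^2\log n))$ colorings. For each fixed
coloring, properness makes the expected proportion of bad copies small, and
Janson's inequality has an exponent of order at least $pn^2$. Since $p/q$ is a
positive power of $n$, the union bound now succeeds.

The plan of finding $F$ inside a transversal copy of $S$ and then extending it is
from~\cite{AMMMMM}, and the density calculation for $S$ goes back to Kohayakawa
and Kreuter~\cite{KK}. A union bound over the colorings of a sparse first round,
paid for by Janson's inequality in a denser second round, is a device of R\"odl
and Ruci\'nski~\cite{RR}. We bound a count from above by applying Janson's
inequality to the complementary family. This is also a known idea: it appears,
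together with random sampling to shorten a union bound, in Nenadov's proof of a
dense model theorem~\cite{Ne}.

\section{Tool box}\label{sec:tools}

Let $R$ be a random subset of a finite set, with elements included independently.
Let $(Q_\phi)_{\phi\in\A}$ be a finite family of subsets of that set, not
necessarily distinct. For $\B\subseteq\A$ define
\[
  X_\B=|\{\phi\in\B: Q_\phi\subseteq R\}|,
  \qquad\text{and let}\qquad
  \Delta=\sum_{Q_\phi\cap Q_\psi\ne\emptyset}\P[Q_\phi\cup Q_\psi\subseteq R].
\]
The sum is over ordered pairs $(\phi,\psi)\in\A^2$, including those with
$\phi=\psi$. Passing to a subfamily cannot increase $\Delta$, so Janson's
inequality (\cite{Ja}; see also \cite[Theorem~2.14]{JLR}) can be stated as follows.

\begin{thm}[Janson]\label{thm:janson}
If $\Delta>0$, then $\P[X_\B\le\E X_\B-t]\le\exp(-t^2/(2\Delta))$ for all
$\B\subseteq\A$ and $t>0$.
\end{thm}

We combine it with the standard estimate for a maximum of sub-Gaussian variables.

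\begin{lemma}\label{lem:max}
For any $\B_1,\dots,\B_K\subseteq\A$ we have
\[
  \E\max_k X_{\B_k}\le\max_k\E X_{\B_k}+\sqrt{2\Delta(1+\log K)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Delta>0$, as otherwise all the variables are constant. Let
$Y_k=X_{\A\setminus\B_k}$, and let $D$ be the largest of $0$ and the differences
$\E Y_k-Y_k$. By Theorem~\ref{thm:janson} and the union bound,
\[
  (\E D)^2\le\E[D^2]\le\int_0^\infty\min\{1,Ke^{-s/(2\Delta)}\}\,ds
  =2\Delta(1+\log K).
\]
For every $k$ we have $X_{\B_k}=X_\A-Y_k\le(X_\A-\E X_\A)+\E X_{\B_k}+D$. Take the
maximum over $k$ and then the expectation.
\end{proof}

\section{Transversal copies and repeated colors}\label{sec:copies}

Fix $H$, $F$ and $S$ as in Theorem~\ref{thm:main}. Throughout this section,
\[
  p=n^{-\beta}\qquad\text{and}\qquad q=n^{-1/m_2(H)},
\]
and implicit constants depend only on $H$ and $S$. Since $S$ contains $F$, we have
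$m_2(S)>m_2(H)$. Since $S$ is $2$-balanced,
\[
  \beta=\frac{e(S)-1}{e(S)}\cdot\frac{1}{m_2(S)}+\frac{1}{e(S)}\cdot\frac{1}{m_2(H)},
  \qquad\text{so}\qquad
  \frac{1}{m_2(S)}<\beta<\frac{1}{m_2(H)}<1.
\]
In particular $q\le p$, and
\begin{equation}\label{eq:pq}
  n^{v(S)}p^{e(S)}=qn^2,\qquad qn\to\infty,\qquad q\log n=o(p).
\end{equation}

Construct $T$ from $S$ as follows. For each ordered pair $(x,y)$ with
$xy\in E(S)$, glue a new copy $H_{xy}$ of $H$ along $xy$, with label $1$ at $x$
and label $2$ at $y$. The edges of $T$ that are not in $S$ are called
\emph{outer}. Every outer edge has an end outside $V(S)$.

\subsection{Counting transversal copies}

If $J\subseteq T$ has $i$ edges in $S$ and $j$ outer edges, its \emph{weight} is
$w(J)=n^{v(J)}p^iq^j$.

\begin{lemma}\label{lem:weight}
Every $J\subseteq T$ with at least one edge satisfies $w(J)\ge qn^2$.
\end{lemma}

\begin{proof}
If $I\subseteq H$ and $v(I)\ge2$, then $v(I)-2\ge(e(I)-1)/m_2(H)$, that is,
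\begin{equation}\label{eq:H}
  n^{v(I)}q^{e(I)}\ge qn^2.
\end{equation}
Likewise, if $I\subseteq S$ and $v(I)\ge2$, then $v(I)-2\ge(e(I)-1)/m_2(S)$, with
equality for $I=S$. Subtracting gives
$v(S)-v(I)\le(e(S)-e(I))/m_2(S)\le\beta\,(e(S)-e(I))$, and hence
\begin{equation}\label{eq:S}
  w(I)\ge w(S)=qn^2.
\end{equation}

Now let $v_{xy}$ and $e_{xy}$ count the vertices and edges of $J\cap H_{xy}$ that
are not in $S$, so that
\[
  w(J)=w(J\cap S)\prod_{(x,y)}n^{v_{xy}}q^{e_{xy}}.
\]
Each factor in the product is at least $1$, by~\eqref{eq:H} applied to
$J\cap H_{xy}$ with $x$, $y$ and the edge $xy$ added. If $v(J\cap S)\ge2$, we are
done by~\eqref{eq:S}. Otherwise all edges of $J$ are outer, and some
$I=J\cap H_{xy}$ has an edge. Then~\eqref{eq:H} gives
$w(J)\ge n^{v(J\cap S)+v_{xy}}q^{e_{xy}}\ge n^{v(I)}q^{e(I)}\ge qn^2$.
\end{proof}

Take disjoint sets $V_x$ of size $n$, one for each $x\in V(T)$. The \emph{layer}
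of an edge $xy\in E(T)$ is the set of all pairs with one end in $V_x$ and the
other in $V_y$. A \emph{transversal} of $J\subseteq T$ is a map $\phi$ on $V(J)$
with $\phi(x)\in V_x$ for all $x$. In this section, a \emph{copy} of $J$ in a
graph is a transversal of $J$ that sends every edge of $J$ to an edge of that
graph.

Suppose that, for each $g\in E(T)$, the pairs in the layer of $g$ are present with
probability $p_g$, all independently. The expected number of copies of $J$ is then
$\mu(J)=n^{v(J)}\prod_{g\in E(J)}p_g$. For $U\subseteq V(T)$, at most
$n^{2v(T)-|U|}$ ordered pairs of transversals of $T$ agree exactly on $U$, and
such a pair shares precisely the images of the edges of $T[U]$. Therefore
\begin{equation}\label{eq:pairs}
  \E\big[\#\{\text{ordered pairs of copies of $T$ that agree exactly on $U$}\}\big]
  \le\frac{\mu(T)^2}{\mu(T[U])}.
\end{equation}
From now on $\Gamma$ is the random graph with $p_g=p$ for all $g$, and $\mu$
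refers to $\Gamma$.

\begin{lemma}\label{lem:many}
With high probability, $\Gamma$ contains at least $\mu(T)/2$ copies of $T$.
\end{lemma}

\begin{proof}
Only pairs of copies that share an edge contribute to the variance of the number
of copies. As $\mu(J)\ge w(J)$ for all $J$, Lemma~\ref{lem:weight}
and~\eqref{eq:pairs} bound this variance by
$2^{v(T)}\mu(T)^2/(qn^2)=o(\mu(T)^2)$. Apply Chebyshev's inequality.
\end{proof}

\subsection{Copies with a repeated color}

Let $a$ and $b$ be distinct edges of $T$. Define $Z_{a,b}(\Gamma)$ as the maximum,
over all proper edge-colorings $c$ of $\Gamma$, of the number of copies $\phi$ of
$T$ with $c(\phi(a))=c(\phi(b))$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:few}
If $b$ is outer, then $\E Z_{a,b}(\Gamma)=o(\mu(T))$.
\end{lemma}

\begin{proof}
Write $Z=Z_{a,b}$. If $a$ and $b$ share a vertex then $Z=0$, so assume that they
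are disjoint.

\smallskip\noindent\emph{Thinning.}
For each outer edge $g\in\{a,b\}$, keep each edge of $\Gamma$ in the layer of $g$
independently with probability $q/p$. The resulting graph $\Gamma'$ has $p_g=q$ in
these one or two layers, and $p_g=p$ in all others. Write $\mu'$ for its expected
numbers of copies. Each copy of $T$ in $\Gamma$ survives with probability
$\mu'(T)/\mu(T)$. Restricting to $\Gamma'$ a coloring that attains $Z(\Gamma)$, we
obtain
\begin{equation}\label{eq:thin}
  \frac{\E Z(\Gamma)}{\mu(T)}\le\frac{\E Z(\Gamma')}{\mu'(T)}.
\end{equation}

\smallskip\noindent\emph{First round.}
Let $A$ be the spanning subgraph of $T$ with edge set $E(S)\cup\{a,b\}$. Reveal
$\Gamma'$ in the layers of the edges of $A$. Let $\A$ be the set of copies of $A$
in $\Gamma'$, and let $L=\{\phi(a),\phi(b):\phi\in\A\}$. For each proper coloring
$c$ of the edge set $L$, put
\[
  \B_c=\{\phi\in\A: c(\phi(a))=c(\phi(b))\}.
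\]
We bound the number $K$ of distinct families $\B_c$, and then their sizes.

Let $g\in\{a,b\}$. If $g$ is outer, then $\Gamma'$ has $qn^2$ edges in the layer
of $g$ in expectation. If $g\in E(S)$, then the number of edges of $L$ in this
layer is at most the number of copies of $S$, whose expectation is $qn^2$
by~\eqref{eq:pq}. Thus $\E|L|\le2qn^2$. Since $|L|\le2n^2$ always holds and the
names of the colors are irrelevant, we have $K\le(2n^2)^{|L|}$. Hence
\begin{equation}\label{eq:K}
  \E[1+\log K]=O(qn^2\log n).
\end{equation}

Write $b=yz$ with $z\notin V(S)$. Then $b$ is the only edge of $A$ at $z$. A
member $\phi$ of $\B_c$ is determined by its restriction to $A-z$, because at most
one edge at $\phi(y)$ has the color $c(\phi(a))$. So if $M$ is the number of
copies of $A-z$ in $\Gamma'$, then
\begin{equation}\label{eq:M}
  \max_c|\B_c|\le M\qquad\text{and}\qquad\E M=\frac{\mu'(A)}{qn}.
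\end{equation}

\smallskip\noindent\emph{Second round.}
Condition on the first round. Let $R$ be the set of edges of $\Gamma'$ in the
remaining layers, and put $Q_\phi=\phi(E(T)\setminus E(A))$ for $\phi\in\A$. Then
$\phi$ is a copy of $T$ exactly when $Q_\phi\subseteq R$, which has probability
$\mu'(T)/\mu'(A)$. Every proper coloring of $\Gamma'$ restricts to one of $L$, so
$Z(\Gamma')\le\max_cX_{\B_c}$ in the notation of Section~\ref{sec:tools}. By
Lemma~\ref{lem:max},
\begin{equation}\label{eq:cond}
  \E[Z(\Gamma')\mid\text{first round}]
  \le M\,\frac{\mu'(T)}{\mu'(A)}+\sqrt{2\Delta(1+\log K)}.
\end{equation}

Here $\Delta$ depends on the first round. Its mean is the expected number of
ordered pairs of copies of $T$ in $\Gamma'$ that share an edge in the layer of
some $g\notin E(A)$. If such a pair agrees exactly on $U$, then $T[U]$ contains
$g$, which is an outer edge with $p_g=p$. As every outer layer has probability at
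least $q$, Lemma~\ref{lem:weight} gives $\mu'(T[U])\ge(p/q)\,w(T[U])\ge pn^2$.
By~\eqref{eq:pairs} for $\Gamma'$,
\begin{equation}\label{eq:Delta}
  \E\Delta\le2^{v(T)}\frac{\mu'(T)^2}{pn^2}.
\end{equation}
Take expectations in~\eqref{eq:cond} and apply the Cauchy--Schwarz inequality to
the last term. By \eqref{eq:K}, \eqref{eq:M} and~\eqref{eq:Delta},
\begin{equation}\label{eq:final}
  \frac{\E Z(\Gamma')}{\mu'(T)}\le\frac{1}{qn}+O\left(\sqrt{\frac{q\log n}{p}}\right).
\end{equation}
This is $o(1)$ by~\eqref{eq:pq}, and~\eqref{eq:thin} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:many}, Lemma~\ref{lem:few} and Markov's inequality, with high
probability $\Gamma$ contains at least $\mu(T)/2$ copies of $T$ and satisfies
\[
  \sum_{b\text{ outer}}\ \sum_{a\ne b}Z_{a,b}(\Gamma)<\frac{\mu(T)}{2}.
\]
Consider any proper edge-coloring of such a $\Gamma$. There is a copy of $T$ in
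which no outer edge has the color of another edge of the copy; identify this copy
with $T$. As $S\rb F$, there is a rainbow copy $F'$ of $F$ in $S$. Let $x$ and $y$
be its vertices with labels $1$ and $2$. Then $F'\cup H_{xy}$ is isomorphic to
$F\oplus H$, and it is rainbow because its edges outside $F'$ are outer. Thus
$\Gamma\rb F\oplus H$ with high probability.

Finally, let $C=2v(T)$ and consider $G(N,\rho)$ with $\rho\ge CN^{-\beta}$. Put
$n=\lfloor N/v(T)\rfloor$. For large $N$ we have $n\ge N/C$, so
$p=n^{-\beta}\le C^\beta N^{-\beta}\le\rho$. Hence the two random graphs can be
coupled so that $\Gamma\subseteq G(N,\rho)$, and $G(N,\rho)\rb F\oplus H$ with
high probability. \qed

\section{Smaller densities}\label{sec:below}

The last term in~\eqref{eq:final} decays like a power of $n$, which allows us to
lower $p$.

\begin{proof}[Proof of Theorem~\ref{thm:below}]
We saw in Section~\ref{sec:copies} that $0<\delta<1$. Repeat the proof with
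$p=n^{-\beta-\eta}$ and the same $q$. We still have $q\le p$, and the expected
number of copies of $S$ is now less than $qn^2$. So \eqref{eq:thin}--\eqref{eq:cond}
hold as before.

Every weight shrinks by a factor of at most $n^{\eta e(S)}$, so the conclusion of
Lemma~\ref{lem:weight} becomes $w(J)\ge qn^{2-\eta e(S)}$. This tends to infinity
because $\eta e(S)<1$, and Lemma~\ref{lem:many} follows as before. The right-hand
side of~\eqref{eq:Delta} gains the factor $n^{\eta e(S)}$, so the quantity under
the square root in~\eqref{eq:final} becomes
\[
  n^{\eta e(S)}\,\frac{q\log n}{p}=n^{\eta(e(S)+1)-\delta}\log n=o(1).
\]
Thus Lemma~\ref{lem:few} also holds. Since $\beta+\eta<1$,
Section~\ref{sec:main} gives $G(N,\rho)\rb F\oplus H$ with high probability for
$\rho\ge2v(T)N^{-\beta-\eta}$. Applying this with a slightly larger admissible
$\eta$ removes the constant factor.
\end{proof}

\end{document}
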